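\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title{An unrestricted reduction principle for the Gaussian $K$-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs $X,Y$ of rearrangement-invariant quasi-Banach function spaces such that every operator satisfying the $K$-inequality for the couples $(L^p,L^\infty)$ and $(L^{p,b_1},L^{\infty,b_2})$ is bounded from $X$ to $Y$. The criterion is the boundedness of one explicit averaging operator. It covers all couples of Orlicz--Karamata spaces of this form and requires no convexity of $X$ or $Y$. We also determine exactly when the simpler operator of Baena-Miret, Gogatishvili, Mihula and Pick can be used instead, pass to general weights, and decide when it is enough to test linear operators.
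\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe what can be deduced about an operator from a pair of endpoint estimates of Gaussian type. The model for such descriptions is Calder\'on's theorem \cite{Ca}, which reduces the boundedness of all operators with given weak-type endpoints to that of a single operator on an interval. The endpoints considered here come from Gaussian--Sobolev embeddings, whose study began with Gross \cite{Gr}. Cianchi and Pick \cite{CP} showed that these embeddings are governed by a one-dimensional operator. That operator maps $L^1$ to $L(\log L)^{1/2}$ and $L^\infty$ to $\exp L^2$, so it gains integrability at one endpoint and loses it at the other.

Starting from this example, Baena-Miret, Gogatishvili, Mihula and Pick \cite{BGMP} studied operators $T$, not necessarily linear, such that
\begin{equation}\label{E:K}
K(Tf,t;L^{p,b_1},L^{\infty,b_2})\lesssim K(f,t;L^p,L^\infty)\quad\text{for all $f\in L^p$ and $t\in(0,1)$.}
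\end{equation}
Here $p\in(0,\infty)$, and $b_1,b_2$ are slowly varying. The Gaussian case is $p=1$, $b_1=1/b_2=\ell^{1/2}$, where $\ell(t)=\log\frac et$. Let $\varphi(t)$ be the multiple of $\int_0^t(b_1/b_2)^p$ with $\varphi(1)=1$, and put
\[
Uf(t)=\frac{f^*(\varphi(t))}{b_2(t)},\qquad S_{b_1,p}f(t)=\Big(\int_t^1\frac{|f(s)|^p}{s\,b_1(s)^p}\,ds\Big)^{1/p}.
\]
Their main result \cite[Theorem~3.11]{BGMP} says that all operators satisfying \eqref{E:K} are bounded from $X$ to $Y$ if and only if both $U$ and $S_{b_1,p}$ are, and it also gives a dual criterion. It assumes that the rearrangement-invariant spaces $X$ and $Y$ are both $p$-convex. It also assumes that $b_1,b_2$ are continuous, $b_1$ is nonincreasing, $b_2$ is nondecreasing, and
\begin{equation}\label{E:old}
b_1(t)\approx b_1\big(t\,b_1(t)^pb_2(t)^{-p}\big)\ \text{ near $0$},\qquad \sup_{0<t<1}b_2(t)^p\int_t^1\frac{ds}{s\,b_1(s)^p}<\infty.
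\end{equation}
Under further conditions on $b_1,b_2$, the operator $S_{b_1,p}$ can be omitted \cite[Theorem~3.12]{BGMP}.

Our main result, Theorem~\ref{T:main}, needs none of these assumptions, apart from the monotonicity of $b_2$, which is only a normalization. For all such slowly varying $b_1,b_2$ and \emph{all} rearrangement-invariant quasi-Banach function spaces $X,Y$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item every operator satisfying \eqref{E:K} is bounded from $X$ to $Y$;
\item the operator
\[
Hf(t)=\frac1{b_2(t)}\Big(\frac1{\varphi(t)}\int_{\varphi(t)/2}^{\varphi(t)}|f(s)|^p\,ds\Big)^{1/p}
\]
is bounded from $X(0,1)$ to $Y(0,1)$.
\end{enumerate}
In the Gaussian case, $H$ acts on nonnegative functions as a linear integral operator. It matters that $H$ is applied to $f$ and not to $f^*$. We show that if $T$ satisfies \eqref{E:K}, then the values of $f$ can be moved around so as to produce a function $h$ with $h^*\le f^*$ and $(Tf)^*\lesssim Hh$ \emph{pointwise}. Thus no duality, and hence no convexity, is needed.

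The remaining results show how far the principle extends.
\begin{itemize}
\item For a given $X$, the operator $U$ alone can replace $H$ for all $Y$ if and only if $X$ is monotone with respect to the Hardy--Littlewood--P\'olya relation for $p$-th powers. This includes all $p$-convex $X$. In this case we also find the optimal target space (Theorem~\ref{T:U}).
\item The dual criterion of \cite{BGMP} holds for all slowly varying pairs and all $X$, provided that $Y$ is $p$-convex (Theorem~\ref{T:dual}).
\item For general weights $b_1,b_2$, the criteria involving $H$ and $U$ are valid precisely under one Hardy-type condition, which slowly varying functions always satisfy. A modified operator works even without that condition (Theorem~\ref{T:general} and Remark~\ref{R:sharp}).
\item For $p\ge1$ it suffices to test linear operators. For $p<1$, slowly varying weights and operators defined on $L^p(0,1)$, this is so if and only if $b_1$ is equivalent to a nondecreasing function (Theorem~\ref{T:linear}).
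\end{itemize}

Let us indicate the relation to other work. Calder\'on-type theorems for nonstandard Lorentz endpoints were obtained in \cite{GP,Ma,MPS} and recently in \cite{Ku}. They do not cover \eqref{E:K}, and we know of no earlier improvement of the theorem of \cite{BGMP}. From \cite{BGMP} we take the notion of a gaussible operator, its equivalence with \eqref{E:K}, the operator $U$, and the sufficiency argument for the dual criterion. Lemma~\ref{L:sup} is a variant of estimates for supremum operators in \cite{KP,GP,EMMP}. The idea that one averaging operator can detect the interpolation property of a symmetric ideal between $L^1$ and $L^\infty$ is due to Mekler \cite[Chapter~6]{Me}. Lemma~\ref{L:move} is in the spirit of his work and of the partition lemmas in \cite{CSZ}. The obstruction for $p<1$ reflects the scarcity of linear operators on $L^p$ established by Kalton \cite{Ka}, although our argument is direct.

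\section{Preliminaries}

\begin{conventions}\
\begin{itemize}
\item The exponent $p\in(0,\infty)$ is fixed, and $(R,\mu)$, $(S,\nu)$ are nonatomic probability spaces. The interval $(0,1)$ carries the Lebesgue measure $|\cdot|$.
\item Constants in $\lesssim$ and $\approx$ may depend on $p$, the weights, the spaces and the operator in question, but not on functions or variables.
\item An operator $T$ defined on $L^p(R,\mu)$ is \emph{bounded from $X(R,\mu)$ to $Y(S,\nu)$} if $X(R,\mu)\subset L^p(R,\mu)$ and $\|Tf\|_Y\lesssim\|f\|_X$ for all $f\in X(R,\mu)$.
\end{itemize}
\end{conventions}

\subsection*{Rearrangements and rearrangement-invariant spaces}
We denote by $\M(R,\mu)$ the measurable functions on $R$, by $\M_+(R,\mu)$ the nonnegative ones, and by $f^*$ the right-continuous nonincreasing rearrangement of $f$. The following facts are in \cite[Chapter~2]{BS}. We have $(f+g)^*(t)\le f^*(t/2)+g^*(t/2)$ and $\int_E|f|\,d\mu\le\int_0^{\mu(E)}f^*$. \emph{Hardy's lemma} states that if $\xi,\eta\ge0$ and $\int_0^t\xi\le\int_0^t\eta$ for all $t$, then $\int_0^1\xi h\le\int_0^1\eta h$ for every nonincreasing $h\ge0$. \emph{Ryff's theorem} states that for every a.e.\ finite $f\in\M(R,\mu)$ there is a measure-preserving map $\pi\colon R\to(0,1)$ such that $|f|=f^*\circ\pi$ a.e.

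A \emph{rearrangement-invariant (r.i.) quasi-Banach function norm} is a positively homogeneous, monotone functional $\|\cdot\|_X\colon\M_+(0,1)\to[0,\infty]$ with the following properties. It depends only on $f^*$, vanishes only on null functions, and is finite on constants. It satisfies $\|f+g\|_X\le C_X(\|f\|_X+\|g\|_X)$, and $\|f_n\|_X\nearrow\|f\|_X$ whenever $f_n\nearrow f$ a.e. We set $\|f\|_X=\|f^*\|_X$ for $f\in\M(R,\mu)$, and $X(R,\mu)$ is the space where this is finite. From now on, $X$ and $Y$ denote arbitrary spaces of this kind. The function $f^*(\cdot/2)$ is equimeasurable with a sum of two disjoint copies of $f^*\chi_{(0,1/2)}$. Hence $\|f^*(\varepsilon\,\cdot)\|_X\lesssim\|f\|_X$ for each fixed $\varepsilon\in(0,1)$.

We write
\[
v\prec_pf\quad\text{if}\quad\int_0^u v^*(s)^p\,ds\le\int_0^uf^*(s)^p\,ds\quad\text{for all }u\in(0,1),
\]
and we call $X$ \emph{$p$-monotone} if $v\prec_pf$ implies $\|v\|_X\lesssim\|f\|_X$. Such a space is contained in $L^p$, because every constant is majorized by any $f\notin L^p$. The space $X$ is \emph{$p$-convex} if $\|f\|_{X^{1/p}}=\||f|^{1/p}\|_X^p$ is an r.i.\ Banach function norm. Every $p$-convex space is $p$-monotone by the Hardy--Littlewood--P\'olya principle. For any $X$ we put
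\[
\|h\|_{(X^{1/p})'}=\sup\Big\{\int_0^1(f^*)^ph^*\colon\|f\|_X\le1\Big\}.
\]
If $Y$ is $p$-convex, then $\|g\|_Y^p$ is the supremum of $\int_0^1(g^*)^ph^*$ over the unit ball of $(Y^{1/p})'$, see \cite[Chapters~1 and~2]{BS}.

The $K$-functional is $K(f,t;X_0,X_1)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}\colon f=f_0+f_1\}$. We abbreviate $K_0(f,t)=K(f,t;L^p,L^\infty)$ and recall from \cite{Ho} that
\begin{equation}\label{E:Holm}
K_0(f,u^{1/p})^p\approx\int_0^uf^*(s)^p\,ds,\quad u\in(0,1).
\end{equation}
The next result is used only in Theorem~\ref{T:linear}. See \cite{LS} for $p\ge1$, and \cite{Sp} and \cite[Section~3]{CSZ} for all $p$.

\begin{theorem}\label{T:LS}
If $f,v\in L^p(0,1)$ and $v\prec_pf$, then $v=Pf$ for some linear operator $P$ that is bounded on $L^p(0,1)$ and on $L^\infty(0,1)$.
\end{theorem}

\subsection*{Orlicz--Karamata spaces and general weights}
A measurable function $b\colon(0,1)\to(0,\infty)$ is \emph{slowly varying} if, for each $\varepsilon>0$, the functions $t^\varepsilon b(t)$ and $t^{-\varepsilon}b(t)$ are equivalent to a nondecreasing and a nonincreasing function, respectively. Products and real powers of such functions are slowly varying, and $\int_0^ts^{a-1}b(s)\,ds\approx t^ab(t)$ for $a>0$.

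For any positive measurable $b$ and $q\in(0,\infty]$, let $\|g\|_{L^{q,b}}=\|bg^*\|_{L^q(0,1)}$. If $b$ is slowly varying, $L^{q,b}$ is an \emph{Orlicz--Karamata space}. For slowly varying $b$, the space $L^{\infty,b}$ is $\{0\}$ unless $b$ is bounded. If $b$ is bounded, then $\sup_{s\le t}b(s)$ is slowly varying, nondecreasing, and defines the same space. So nothing is lost by assuming that $b_2$ is nondecreasing.

We call a pair $(b_1,b_2)$ of positive measurable functions on $(0,1)$ \emph{admissible} if $b_2$ is nondecreasing and, with $W(t)=\int_0^tb_1^p$,
\[
W(t)\lesssim W(t/2),\qquad b_2(t)\lesssim b_2(t/2),\qquad \kappa:=\int_0^1(b_1/b_2)^p<\infty .
\]
The two doubling conditions are the usual ones making $L^{p,b_1}$ and $L^{\infty,b_2}$ quasinormed, and the third condition expresses the embedding $L^{\infty,b_2}\hookrightarrow L^{p,b_1}$. They imply that $b_2$ and $W$ are bounded. We write $K_1(g,t)=K(g,t;L^{p,b_1},L^{\infty,b_2})$. If $g=g_0+g_1$, then
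\begin{equation}\label{E:split}
g^*(t)\le g_0^*(t/2)+\frac{c\,\|g_1\|_{L^{\infty,b_2}}}{b_2(t)}\qquad\text{and}\qquad\int_0^1g_0^*(t/2)^pb_1(t)^p\,dt\lesssim\|g_0\|_{L^{p,b_1}}^p .
\end{equation}
The second estimate follows from the identity $\|g\|^p_{L^{p,b_1}}=\int_0^\infty W(\nu(\{|g|^p>\lambda\}))\,d\lambda$.

An operator is \emph{of joint type} if it is bounded from $L^p$ to $L^{p,b_1}$ and from $L^\infty$ to $L^{\infty,b_2}$. It is \emph{quasilinear} if $|T(\lambda f)|=|\lambda||Tf|$ and $|T(f_0+f_1)|\lesssim|Tf_0|+|Tf_1|$. Since the spaces are lattices, every quasilinear operator of joint type satisfies \eqref{E:K}.

\section{Main results}

Throughout this section, $(b_1,b_2)$ is an admissible pair.

\begin{definition}
Set $\varphi(t)=\kappa^{-1}\int_0^t(b_1/b_2)^p$ for $t\in[0,1]$, and let $\psi$ be the inverse of $\varphi$. The pair $(b_1,b_2)$ is \emph{regular} if
\begin{equation}\label{E:reg}
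b_2(t)^p\varphi(t)\lesssim W(t)\quad\text{for all }t\in(0,1).
\end{equation}
\end{definition}

\begin{remarks}\label{R:basic}\
\begin{enumerate}[(i)]
\item \emph{Every pair of slowly varying functions with $b_2$ nondecreasing is admissible and regular}, because both sides of \eqref{E:reg} are equivalent to $t\,b_1(t)^p$. In the notation of \cite{BGMP}, $\varphi(t)=\sigma^{-1}(t^{1/p})^p$.
\item The function $\varphi$ is absolutely continuous and $\varphi'>0$ a.e., so the substitution $u=\varphi(t)$ is legitimate. Moreover, $\varphi(t)\lesssim\varphi(t/2)$, since
\[
\kappa\big(\varphi(t)-\varphi(t/2)\big)\le\frac{W(t)}{b_2(t/2)^p}\lesssim\frac{W(t/2)}{b_2(t/2)^p}\le\kappa\varphi(t/2).
\]
\item If the pair is regular, then $\omega=b_2\circ\psi$ satisfies $\omega(u)\lesssim\omega(u/2)$. Indeed, put $B(u)=\int_0^u\omega^p=W(\psi(u))/\kappa$. Then \eqref{E:reg} reads $u\,\omega(u)^p\le cB(u)$, so $(\log B)'\le c/u$ a.e. Hence $u\,\omega(u)^p\le c2^cB(u/2)\le c2^{c-1}u\,\omega(u/2)^p$.
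\end{enumerate}
\end{remarks}

\begin{definition}
The operators $U$ and $H$ are given by the formulas in the introduction. For a measurable function $g$ and $u\in(0,1)$, put
\[
\widetilde g(u)=b_2(\psi(u))\,g^*(\psi(u)),\qquad Vg(u)=\sup_{u\le s<1}\widetilde g(s).
\]
We write $g\preccurlyeq f$ if
\[
\int_0^t\big[g^*(s)b_1(s)\big]^p\,ds\le\int_0^t\big[f^*(\varphi(s))b_1(s)/b_2(s)\big]^p\,ds\quad\text{for all }t\in(0,1).
\]
Following \cite{BGMP}, an operator $T\colon L^p(R,\mu)\to\M(S,\nu)$ is \emph{gaussible} if there is $c>0$ such that $Tf\preccurlyeq cf$ for all $f$.
\end{definition}

Substituting $u=\varphi(t)$, we get $\int_0^t(g^*b_1)^p=\kappa\int_0^{\varphi(t)}\widetilde g^{\,p}$. Thus $g\preccurlyeq f$ means that $\int_0^u\widetilde g^{\,p}\le\int_0^u(f^*)^p$ for all $u$. Since $Uf$ is nonincreasing, $(Uf)^*\le Uf$ with equality a.e. Therefore
\begin{equation}\label{E:UV}
V(Uf)=\widetilde{Uf}=f^*\quad\text{and}\quad g^*\le U(Vg)\quad\text{a.e.}
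\end{equation}
In particular, $v\prec_pf$ implies $Uv\preccurlyeq f$. Next, by \eqref{E:split}, every decomposition $g=g_0+g_1$ bounds $\widetilde g$ by the sum of a function with $L^p$ quasinorm $\lesssim\|g_0\|_{L^{p,b_1}}$ and the constant $c\|g_1\|_{L^{\infty,b_2}}$. Hence
\begin{equation}\label{E:lower}
\int_0^u\widetilde g^{\,p}\le\int_0^u\big((\widetilde g)^*\big)^p\lesssim K_1(g,u^{1/p})^p,\quad u\in(0,1).
\end{equation}

We need two lemmas that do not involve the weights. For $\xi\in\M_+(0,1)$, let
\[
\xi^\sharp(u)=\sup_{u\le s<1}\frac1s\int_{s/2}^s\xi(y)\,dy .
\]

\begin{lemma}\label{L:sup}
For $\xi\in\M_+(0,1)$ and $u\in(0,1)$, we have
\begin{equation}\label{E:sup}
\int_0^u\xi^\sharp\le2\int_0^u\xi+u\,\xi^\sharp(u).
\end{equation}
If $\int_0^u\xi\le\int_0^u(f^*)^p$ for all $u$, then $(\xi^\sharp)^{1/p}\prec_p3^{1/p}f$.
\end{lemma}

\begin{proof}
For $x<u$ we have $\xi^\sharp(x)\le\xi^\sharp(u)+\int_{x/2}^u\xi(y)\,\frac{dy}y$. Integration over $x\in(0,u)$ and Fubini's theorem give \eqref{E:sup}. Under the additional hypothesis, $\xi^\sharp(u)\le\sup_{s\ge u}\frac1s\int_0^s(f^*)^p=\frac1u\int_0^u(f^*)^p$. Since $\xi^\sharp$ is nonincreasing, the second claim follows.
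\end{proof}

The function $Hh$ is dominated by the nonincreasing function $b_2^{-1}((|h|^p)^\sharp\circ\varphi)^{1/p}$, and hence so is $(Hh)^*$. Consequently,
\begin{equation}\label{E:VH}
V(Hh)\le\big((|h|^p)^\sharp\big)^{1/p}\prec_p3^{1/p}h .
\end{equation}
This gives $\|Hh\|^p_{L^{p,b_1}}\le3\kappa\|h\|_{L^p}^p$. Clearly $Hh\le\|h\|_{L^\infty}/b_2$, so $H$ is of joint type.

The second lemma is the step that replaces convexity. Put $u_j=2^{-j/2}$ and $\Delta_j=[u_{j+1},u_j)$ for $j\ge0$.

\begin{lemma}\label{L:move}
Let $f\in L^p(R,\mu)$, and let $v\in\M_+(0,1)$ be nonincreasing with $v\prec_pf$. Then there is $h\in\M_+(0,1)$ such that $h^*\le f^*$ and
\begin{equation}\label{E:move}
\frac1{|\Delta_j|}\int_{\Delta_j}h^p=\frac14\,v(u_{j+1})^p\quad\text{for all }j\ge0.
\end{equation}
Moreover, $v(u)^p\le\frac{20}u\int_{u/2}^uh^p$ for all $u\in(0,1)$.
\end{lemma}

\begin{proof}
Let $F(u)=\int_0^u(f^*)^p$ and $m_j=|\Delta_j|\,v(u_{j+1})^p$. Then $m_j\le\sqrt2\int_{\Delta_{j+1}}v^p$. Since $F$ is concave and $|\Delta_j|=(\sqrt2-1)u_{j+1}$, we obtain
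\[
\sum_{i\ge j}m_i\le\sqrt2\,F(u_{j+1})\le\frac{\sqrt2}{\sqrt2-1}F(|\Delta_j|)\le4F(|\Delta_j|).
\]
Let $a_j\ge0$ be the least number with $F(a_j)=\frac14\sum_{i\ge j}m_i$. Then $a_{j+1}\le a_j\le|\Delta_j|$. Define
\[
h(u_{j+1}+x)=f^*(a_{j+1}+x)\quad\text{for }0<x<a_j-a_{j+1},\ j\ge0,
\]
and $h=0$ elsewhere. The intervals $(a_{j+1},a_j)$ are disjoint, and the $j$-th one has been translated into $\Delta_j$. Thus $h^*\le f^*$ and $\int_{\Delta_j}h^p=m_j/4$, which is \eqref{E:move}.

If $u\in\Delta_j$, then $\Delta_{j+1}\subset(u/2,u)$ and $|\Delta_{j+1}|\ge u_j/5\ge u/5$. Hence $\frac1u\int_{u/2}^uh^p\ge\frac1{20}v(u_{j+2})^p\ge\frac1{20}v(u)^p$.
\end{proof}

We can now describe the $K$-inequality pointwise. For continuous slowly varying functions, the equivalence of (i) and (iii) below is \cite[Theorem~3.3]{BGMP}.

\begin{theorem}\label{T:point}
Let $(b_1,b_2)$ be regular, $f\in L^p(R,\mu)$, $g\in\M(S,\nu)$ and $c>0$. Each of the following statements implies the others, with $c$ multiplied by a constant depending only on $p,b_1,b_2$.
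\begin{enumerate}[\upshape(i)]
\item $g\preccurlyeq cf$.
\item $Vg\prec_pcf$.
\item $K_1(g,t)\le cK_0(f,t)$ for all $t\in(0,1)$.
\item There is $h\in\M_+(0,1)$ such that $h^*\le f^*$ and $g^*\le cHh$ on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i) implies (ii).} By Remark~\ref{R:basic}(iii), $\widetilde g(s)\lesssim\widetilde g(y)$ whenever $s/2<y<s$. Hence $(Vg)^p\lesssim(\widetilde g^{\,p})^\sharp$, and Lemma~\ref{L:sup} applies.

\emph{(ii) implies (iii).} Let $u\in(0,1)$, $t=\psi(u)$, $g_1=\min\{|g|,g^*(t)\}\sgn g$ and $g_0=g-g_1$. Then $g_0^*\le g^*\chi_{(0,t)}$, and $\|g_1\|_{L^{\infty,b_2}}\le Vg(u)$ because $b_2$ is nondecreasing. So
\[
K_1(g,u^{1/p})^p\lesssim\kappa\int_0^u\widetilde g^{\,p}+u\,Vg(u)^p\lesssim\int_0^u(Vg)^p,
\]
and we use \eqref{E:Holm}.

\emph{(iii) implies (i).} Combine \eqref{E:lower} and \eqref{E:Holm}.

\emph{(ii) implies (iv).} Apply Lemma~\ref{L:move} to $v=Vg/c$. Then $g^*(t)\le Vg(\varphi(t))/b_2(t)\le20^{1/p}cHh(t)$.

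\emph{(iv) implies (i).} We have $\widetilde g^{\,p}\le c^p(h^p)^\sharp$, and Lemma~\ref{L:sup} applies with $\xi=h^p$.
\end{proof}

The following is our main result.

\begin{theorem}\label{T:main}
Let $p\in(0,\infty)$, and let $(b_1,b_2)$ be regular; in particular, $b_1,b_2$ may be any slowly varying functions with $b_2$ nondecreasing. For arbitrary r.i.\ quasi-Banach function spaces $X(R,\mu)$ and $Y(S,\nu)$, the following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every gaussible operator is bounded from $X(R,\mu)$ to $Y(S,\nu)$.
\item Every operator $T\colon L^p(R,\mu)\to\M(S,\nu)$ satisfying \eqref{E:K} is bounded from $X(R,\mu)$ to $Y(S,\nu)$.
\item Every quasilinear operator of joint type is bounded from $X(R,\mu)$ to $Y(S,\nu)$.
\item The operator $H$ is bounded from $X(0,1)$ to $Y(0,1)$.
\end{enumerate}
If they hold, then
\begin{equation}\label{E:unif}
\|g\|_Y\lesssim\|f\|_X\quad\text{whenever $f\in L^p$ and $K_1(g,t)\le K_0(f,t)$ for all $t\in(0,1)$.}
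\end{equation}
\end{theorem}

\begin{proof}
Statements (i) and (ii) are equivalent by Theorem~\ref{T:point}, and (ii) implies (iii) as noted in Section~2.

\emph{(iii) implies (iv).} Fix measure-preserving maps $\pi\colon R\to(0,1)$ and $\tau\colon S\to(0,1)$. For $f\in L^p(R,\mu)$, define $\bar f\in\M_+(0,1)$ by requiring that $\int_E\bar f^{\,p}=\int_{\pi^{-1}(E)}|f|^p\,d\mu$ for all Borel sets $E$. Put $Tf=(H\bar f)\circ\tau$. We have $\|\bar f\|_{L^p}=\|f\|_{L^p}$ and $\|\bar f\|_{L^\infty}\le\|f\|_{L^\infty}$, so $T$ is of joint type. It is quasilinear because $(Hh)^p$ is a monotone, subadditive and positively homogeneous function of $|h|^p$. Finally, $T(h\circ\pi)=(Hh)\circ\tau$, and so $\|Hh\|_Y\lesssim\|h\|_X$ for $h\in X(0,1)$.

\emph{(iv) implies (ii).} For $f,g$ as in \eqref{E:unif}, Theorem~\ref{T:point} provides $h$ such that $\|g\|_Y\lesssim\|Hh\|_Y\lesssim\|h\|_X\le\|f\|_X$. This proves \eqref{E:unif}. It remains to check that $X\subset L^p$. If $f$ is bounded and $g$ is the constant $\|f\|_{L^p}$, then $K_1(g,t)\lesssim t\|f\|_{L^p}\lesssim K_0(f,t)$ for $t\in(0,1)$. Thus \eqref{E:unif} gives $\|f\|_{L^p}\lesssim\|f\|_X$, and this extends to all $f$ by truncation.
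\end{proof}

We next find out when $H$ can be replaced by $U$. Given $X$, define
\[
\|g\|_{Y_X}=\|Vg\|_X=\Big\|\sup_{\psi(u)\le t<1}b_2(t)g^*(t)\Big\|_{X(0,1)}.
\]
This is an r.i.\ quasi-Banach function norm for every admissible pair. Indeed, by the doubling of $b_2$ and $\varphi$, there is $\varepsilon\in(0,1)$ such that $V(g_0+g_1)(u)\lesssim Vg_0(\varepsilon u)+Vg_1(\varepsilon u)$. This gives the quasi-triangle inequality. The other properties are immediate, since $b_2$ is bounded and $0\le g_n\nearrow g$ implies $Vg_n\nearrow Vg$. By \eqref{E:UV}, $\|Uf\|_{Y_X}=\|f\|_X$.

\begin{theorem}\label{T:U}
Let $(b_1,b_2)$ be regular.
\begin{enumerate}[\upshape(i)]
\item Suppose that $X$ is $p$-monotone, for example $p$-convex. Then, for every $Y$, the statements of Theorem~\ref{T:main} are equivalent to the boundedness of $U$ from $X(0,1)$ to $Y(0,1)$, and also to $Y_X\hookrightarrow Y$. Thus $Y_X$ is the smallest r.i.\ quasi-Banach function space into which all gaussible operators map $X$ boundedly.
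\item Suppose that $X$ is not $p$-monotone. Then $U$ is bounded from $X(0,1)$ to $Y_X(0,1)$, but the statements of Theorem~\ref{T:main} fail for $Y=Y_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If all gaussible operators are bounded, then so is $U$, by \eqref{E:unif}, Theorem~\ref{T:point} and the relation $Uf\preccurlyeq f$. If $U$ is bounded, then \eqref{E:UV} gives $\|g\|_Y\le\|U(Vg)\|_Y\lesssim\|Vg\|_X$, that is, $Y_X\hookrightarrow Y$. If $Y_X\hookrightarrow Y$ and $T$ is gaussible, then $V(Tf)\prec_pcf$ by Theorem~\ref{T:point}. Hence $\|Tf\|_Y\lesssim\|V(Tf)\|_X\lesssim\|f\|_X$.

(ii) Suppose that the statements hold for $Y=Y_X$. Let $f\in X$ and $v\prec_pf$. Then $f\in L^p$ and $Uv\preccurlyeq f$, so $\|v\|_X=\|Uv\|_{Y_X}\lesssim\|f\|_X$ by \eqref{E:unif} and Theorem~\ref{T:point}. Thus $X$ is $p$-monotone.
\end{proof}

\begin{remark}
Case (ii) occurs even for spaces contained in $L^p$. Let $\|f\|_X=\sup_t(t\ell(t)^2)^{1/p}f^*(t)$ and $f(t)=(t\ell(t)^2)^{-1/p}$. Then $f\in X$, and the functions $v_a=(a\ell(a))^{-1/p}\chi_{(0,a)}$ satisfy $v_a\prec_pf$. However, $\|v_a\|_X^p\ge\ell(a)\to\infty$ as $a\to0$.
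\end{remark}

If the convexity is on the side of $Y$, the dual criterion of \cite{BGMP} is available. It involves the operator
\[
\TT h(u)=\sup_{u\le s<1}\frac{h^*(\psi(s))}{b_1(\psi(s))^p}.
\]

\begin{theorem}\label{T:dual}
Let $b_1,b_2$ be slowly varying, with $b_2$ nondecreasing. Let $Y$ be $p$-convex and $X$ arbitrary. Then the statements of Theorem~\ref{T:main} hold if and only if $\|\TT h\|_{(X^{1/p})'}\lesssim\|h\|_{(Y^{1/p})'}$ for all $h\in\M(0,1)$.
\end{theorem}

\begin{proof}
For $h\in(Y^{1/p})'$, put $\eta=(h^*/b_1^p)\circ\psi$. For every $g$, substitution gives
\begin{equation}\label{E:pair}
\int_0^1(g^*)^ph^*=\kappa\int_0^1\widetilde g^{\,p}\eta .
\end{equation}

Assume that the estimate for $\TT$ holds. The choice $h=1$ shows that $X\subset L^p$. Let $g\preccurlyeq f$. Since $\eta\le\TT h$ and $\TT h$ is nonincreasing, Hardy's lemma bounds \eqref{E:pair} by $\kappa\int_0^1(f^*)^p\,\TT h\lesssim\|f\|_X^p\|h\|_{(Y^{1/p})'}$. Taking the supremum over $h$, we get $\|g\|_Y\lesssim\|f\|_X$.

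Conversely, assume that the statements of Theorem~\ref{T:main} hold. We must prove that $\int_0^1(f^*)^p\,\TT h\lesssim\|f\|_X^p\|h\|_{(Y^{1/p})'}$. By monotone convergence, we may suppose that $(f^*)^p=\sum_ic_i\chi_{(0,a_i)}$ is a finite sum with $c_i>0$ and $0<a_i<1$. Since $\varphi(t)/t$ is slowly varying, $\psi(s/2)\approx\psi(s)$. Hence $\eta(s)\lesssim\eta(y)$ for $s/2<y<s$, and so $\TT h\lesssim\eta^\sharp$. The numbers $\eta^\sharp(a_i)$ are finite, so we can choose $s_i\in[a_i,1)$ with $\eta^\sharp(a_i)\le\frac2{s_i}\int_0^{s_i}\eta$. Define a nonincreasing function $v\ge0$ by
\[
v^p=\sum_ic_i\Big(\chi_{(0,a_i)}+\frac{a_i}{s_i}\chi_{(0,s_i)}\Big).
\]
Then $\int_0^uv^p\le2\sum_ic_i\min\{u,a_i\}$, that is, $v\prec_p2^{1/p}f$. Thus $Uv\preccurlyeq2^{1/p}f$, and $\|Uv\|_Y\lesssim\|f\|_X$ by \eqref{E:unif}. Using \eqref{E:sup} and \eqref{E:pair}, we conclude that
\[
\int_0^1(f^*)^p\,\TT h\lesssim\sum_ic_i\int_0^{a_i}\eta^\sharp\le2\int_0^1v^p\eta=\frac2\kappa\int_0^1(Uv)^ph^*\lesssim\|f\|_X^p\|h\|_{(Y^{1/p})'}.\qedhere
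\]
\end{proof}

\begin{remark}
Theorems~\ref{T:main}, \ref{T:U} and~\ref{T:dual} contain \cite[Theorem~3.11]{BGMP}. Indeed, under the second condition in \eqref{E:old}, the operator $S_{b_1,p}$ is quasilinear and of joint type. So its boundedness follows from that of $U$ whenever $X$ is $p$-monotone. If that condition fails, then $S_{b_1,p}1\notin L^{\infty,b_2}$, although all gaussible operators map $L^\infty$ to $L^{\infty,b_2}$. In that case $S_{b_1,p}$ cannot be part of the criterion.
\end{remark}

We now drop regularity as well. This covers borderline couples such as the one with $b_1=1$ and $b_2(t)\approx(t\ell(t)^2)^{1/p}$.

\begin{definition}
For $k\ge0$, define $t_k$ by $W(t_k)=2^{-k}W(1)$, and put $I_k=[t_{k+1},t_k)$ and $J_k=\varphi(I_{k+1})$. Let $c_0=W(1)/(4\kappa)$. For $t\in I_k$, set
\[
\gamma(t)=\frac{c_02^{-k}}{b_2(t)^p},\qquad \HH f(t)=\Big(2^k\int_0^{\gamma(t)}(f\chi_{J_k})^*(s)^p\,ds\Big)^{1/p}.
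\]
\end{definition}

The intervals $J_k$ are pairwise disjoint. Since $\int_{I_{k+1}}b_1^p=2^{-k-2}W(1)$ and $b_2$ is nondecreasing, we have $\gamma(t)\le|J_k|$ for $t\in I_k$.

\begin{theorem}\label{T:general}
Let $(b_1,b_2)$ be any admissible pair, and let $X,Y$ be arbitrary. Then statements {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{T:main} are both equivalent to the boundedness of $\HH$ from $X(0,1)$ to $Y(0,1)$, and they imply \eqref{E:unif}.
\end{theorem}

\begin{proof}
We have
\[
\HH f\le\frac{c_0^{1/p}\|f\|_{L^\infty}}{b_2}\qquad\text{and}\qquad(\HH f)^p\le\sum_k2^k\chi_{(0,t_k)}\int_{J_k}|f|^p .
\]
Both majorants are nonincreasing, and the second gives $\|\HH f\|^p_{L^{p,b_1}}\le W(1)\|f\|^p_{L^p}$. So $\HH$ is of joint type. Moreover, $(\HH f)^p$ is a monotone, subadditive and positively homogeneous function of $|f|^p$. The proof of Theorem~\ref{T:main} therefore applies to $\HH$ once we show the following: if $f,g$ are as in \eqref{E:unif}, then $g^*\lesssim\HH h$ for some $h$ with $h^*\le f^*$.

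\emph{Step 1. There is $G\in\M_+(0,1)$, nonincreasing on each $J_k$, such that $g^*\le\HH G$ and $G\prec_pcf$, where $c$ depends only on $p,b_1,b_2$.} For $\lambda,x\ge0$, put
\[
e_k(\lambda)=\sup_{t\in I_k}\big(2^{-k}g^*(t)^p-\lambda\gamma(t)\big)_+,\qquad\Phi_k(x)=\inf_{\lambda\ge0}\big(\lambda x+e_k(\lambda)\big).
\]
On $I_k$, the function $g^*$ is bounded and $\gamma$ is bounded away from zero, so $e_k(\lambda)=0$ for large $\lambda$. Hence $\Phi_k$ is concave, nondecreasing and Lipschitz, with $\Phi_k(0)=0$. Also, $\Phi_k(\gamma(t))\ge2^{-k}g^*(t)^p$ for $t\in I_k$. Using right derivatives, define $G(\min J_k+x)=\Phi_k'(x)^{1/p}$ for $0\le x<|J_k|$, and let $G=0$ outside the intervals $J_k$. Then $\HH G(t)^p=2^k\Phi_k(\gamma(t))\ge g^*(t)^p$ for $t\in I_k$, and
\[
\int_{J_k}(G^p-\lambda)_+=\sup_{0\le x\le|J_k|}\big(\Phi_k(x)-\lambda x\big)\le e_k(\lambda).
\]
Let $g=g_0+g_1$, and let $\lambda$ be a sufficiently large fixed multiple of $\|g_1\|^p_{L^{\infty,b_2}}$. By \eqref{E:split},
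\[
\sum_ke_k(\lambda)\lesssim\sum_k2^{-k}g_0^*(t_{k+1}/2)^p\lesssim\sum_k\int_{I_{k+1}}g_0^*(s/2)^pb_1(s)^p\,ds\lesssim\|g_0\|^p_{L^{p,b_1}}.
\]
Therefore
\[
\int_0^u(G^*)^p\le\lambda u+\int_0^1(G^p-\lambda)_+\lesssim\|g_0\|^p_{L^{p,b_1}}+u\|g_1\|^p_{L^{\infty,b_2}}.
\]
Taking the infimum over all decompositions and using \eqref{E:Holm}, we get $G\prec_pcf$.

\emph{Step 2. Construction of $h$.} Let $h_0$ be the function given by Lemma~\ref{L:move} for $v=G^*/c$. Write $G=G^*\circ\pi$ by Ryff's theorem, and put $E_{jk}=\pi^{-1}(\Delta_j)\cap J_k$. On each $E_{jk}$ of positive measure, choose $h$ with the same distribution as $h_0$ has on $\Delta_j$, both taken with respect to normalized measure. Put $h=0$ elsewhere. Since $\sum_k|E_{jk}|\le|\Delta_j|$, we have $h^*\le h_0^*\le f^*$. By \eqref{E:move},
\[
G^p\le G^*(u_{j+1})^p=\frac{4c^p}{|E_{jk}|}\int_{E_{jk}}h^p\quad\text{a.e.\ on }E_{jk}.
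\]
Averaging over a countable partition is a contraction on $L^1$ and on $L^\infty$, so it does not increase $\int_0^x\xi^*$. Thus $G\chi_{J_k}\prec_p4^{1/p}c\,h\chi_{J_k}$ for each $k$, and $g^*\le\HH G\le4^{1/p}c\,\HH h$.
\end{proof}

\begin{remark}\label{R:sharp}
\emph{Regularity is necessary for the criteria involving $H$ and $U$, already for $X=L^p$.} To see this, we first observe that if \eqref{E:unif} holds with $X=L^p$, then
\begin{equation}\label{E:test}
\|\chi_{(0,t)}\|_Y\lesssim W(t)^{1/p},\quad t\in(0,1).
\end{equation}
Indeed, take $g^*=W(t)^{-1/p}\chi_{(0,t)}$ and $f^*=a^{-1/p}\chi_{(0,a)}$, with $a$ so small that $\|g\|_{L^{\infty,b_2}}\le a^{-1/p}$. Then $\|f\|_{L^p}=1$ and $K_1(g,s)\le\min\{1,sa^{-1/p}\}\approx K_0(f,s)$.

Now let $X=L^p$ and $Y=Y_X$. For every admissible pair, $U$ and $H$ are bounded from $X$ to $Y$, by \eqref{E:UV} and \eqref{E:VH}. If all operators satisfying \eqref{E:K} are bounded too, then \eqref{E:test} holds by Theorem~\ref{T:general}. Since $\|\chi_{(0,t)}\|_Y^p\gtrsim b_2(t)^p\varphi(t)$, this forces \eqref{E:reg}.
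\end{remark}

It remains to decide whether linear operators are enough.

\begin{theorem}\label{T:linear}
Let $(b_1,b_2)$ be admissible. If $p<1$, assume that $(R,\mu)=(0,1)$. The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item Whenever $f\in L^p(R,\mu)$, $g\in\M(S,\nu)$ and $K_1(g,t)\le K_0(f,t)$ for all $t\in(0,1)$, there is a linear operator $L$ of joint type with $Lf=g$.
\item For all $X$ and $Y$, if every linear operator of joint type is bounded from $X(R,\mu)$ to $Y(S,\nu)$, then so is every operator satisfying \eqref{E:K}.
\item Either $p\ge1$, or $W(t)/t$ is equivalent to a nondecreasing function.
\end{enumerate}
For slowly varying $b_1$, the last alternative means that $b_1$ is equivalent to a nondecreasing function.
\end{theorem}

\begin{proof}
\emph{(iii) implies (i).} Write $|g|=g^*\circ\tau$ by Ryff's theorem. The map $\xi\mapsto(\xi\circ\tau)\sgn g$ does not increase rearrangements and sends $g^*$ to $g$. So it suffices to find a linear operator of joint type sending $f$ to $g^*$.

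Let $p\ge1$, and write $|f|=f^*\circ\pi$. The operator taking $\xi$ to the density of the measure $E\mapsto\int_{\pi^{-1}(E)}\xi\,\overline{\sgn f}\,d\mu$ is a contraction on $L^p$ and on $L^\infty$, and it sends $f$ to $f^*$. By Theorem~\ref{T:LS}, a further operator bounded on $L^p$ and $L^\infty$ sends $f^*$ to the function $G$ from Step~1 above. For $t\in I_k$, let $E_t$ be the initial subinterval of $J_k$ of length $\gamma(t)$. Then $g^*(t)^p\le\HH G(t)^p=2^k\int_{E_t}G^p$. Put
\[
Q\xi(t)=g^*(t)\,\frac{\int_{E_t}\xi\,G^{p-1}}{\int_{E_t}G^p},
\]
with $Q\xi(t)=0$ if $g^*(t)=0$. Then $QG=g^*$, and $|Q\xi|\le\HH\xi$ by H\"older's inequality. So $Q$ is of joint type, and we compose the three operators.

Let $p<1$. The function $w(t)=\sup_{s\le t}W(s)/s$ is nondecreasing and equivalent to $W(t)/t$. By doubling, $\int_0^tw\approx W(t)$. By Hardy's lemma, replacing $b_1$ with $w^{1/p}$ preserves admissibility and changes the quasinorm of $L^{p,b_1}$ to an equivalent one. We may thus assume that $b_1$ is nondecreasing. By \eqref{E:lower} and Theorem~\ref{T:LS}, $\widetilde g=Pf$ for a linear operator $P$ bounded on $L^p$ and $L^\infty$. Put $Q\xi=(\xi\circ\varphi)/b_2$, so that $Q\widetilde g=g^*$. Clearly $Q$ is bounded from $L^\infty$ to $L^{\infty,b_2}$. Since $W(|E|)\le\int_Eb_1^p$ for every measurable $E$, we also have $\|Q\xi\|^p_{L^{p,b_1}}\le\int_0^1|Q\xi|^pb_1^p=\kappa\|\xi\|_{L^p}^p$. Thus $QP$ has the required properties.

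\emph{(i) implies (ii).} Suppose that all linear operators of joint type are bounded from $X$ to $Y$, so that in particular $X\subset L^p$. By Theorem~\ref{T:general}, we need to show that $\HH$ is bounded. If it is not, choose $h_n\ge0$ with $\|h_n\|_X\le(2C_X)^{-n}$ and $\|\HH h_n\|_Y\ge n$. Then $h=\sum_nh_n\in X$, while $\HH h\notin Y$ by monotonicity. Take $f$ on $R$ and $g$ on $S$ equimeasurable with $h$ and $\HH h$, respectively. Since $\HH$ is quasilinear and of joint type, $K_1(g,t)\lesssim K_0(f,t)$. So $g=Lf$ for some linear $L$ of joint type, which is a contradiction.

\emph{(ii) implies (iii).} Let $p<1$ and $\delta=1/p-1>0$. Define
\[
\Gamma(t)=\inf_{n\ge1}\,n^{-\delta}\int_{1/(2n)}^1W(ts)^{-1/p}\,ds,\quad t\in(0,1),
\]
where $n$ runs over the integers. We claim that $(Lf)^*\le2\Gamma$ whenever $L\colon L^p\to L^{p,b_1}$ is linear with norm at most one and $\|f\|_{L^p}\le1$.

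Split $R$ into $n$ sets $R_i$ with $\int_{R_i}|f|^p\le1/n$, and put $g_i=L(f\chi_{R_i})$. Then $g_i^*\le(nW)^{-1/p}$. Take a set of measure $t$ on which $|Lf|\ge(Lf)^*(t)$. For each $i$, remove from it a set of measure $t/(2n)$ on which $|g_i|$ takes its largest values. What remains contains a set $E$ of measure $t/2$, and
\[
\frac t2(Lf)^*(t)\le\sum_{i=1}^n\int_E|g_i|\,d\nu\le\sum_{i=1}^n\int_{t/(2n)}^tg_i^*\le n^{-\delta}\int_{t/(2n)}^tW^{-1/p}.
\]
This proves the claim.

The function $\Gamma$ is nonincreasing and satisfies $\Gamma(t/2)\lesssim\Gamma(t)$, so it is either identically zero or everywhere positive. In the first case, every linear operator of joint type vanishes. Then (ii) and Theorem~\ref{T:general} give \eqref{E:test} with $Y=L^\infty$, which is false because $W(0+)=0$. So $\Gamma>0$, and $Y=L^{\infty,1/\Gamma}$ is an r.i.\ quasi-Banach function space into which all linear operators of joint type map $L^p$ boundedly. Now \eqref{E:test} gives $W^{-1/p}\lesssim\Gamma$.

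Put $\rho(t)=(t/W(t))^{1/p}$. For $0<x\le t/2$, the choice $n=\lfloor t/(2x)\rfloor$ in the last estimate yields
\[
\rho(t)\le C\int_x^t\Big(\frac xs\Big)^\delta\rho(s)\,\frac{ds}s ,
\]
with $C$ independent of $x$ and $t$. Fix $x$, and let $m=\sup_{x\le t<1}\rho(t)$, which is finite. For $N\ge2$, we have $\rho(s)\le N^{1/p}\rho(x)$ whenever $x\le s\le Nx$. Splitting the integral at $Nx$, we obtain
\[
m\le(1+C/\delta)N^{1/p}\rho(x)+(C/\delta)N^{-\delta}m .
\]
For $N$ large and independent of $x$, this gives $m\lesssim\rho(x)$. Hence $\rho$ is equivalent to a nonincreasing function, which proves (iii).
\end{proof}

We conclude with the logarithmic scale $b_1=\ell^\alpha$, $b_2=\ell^{-\beta}$, for which $\varphi(t)\approx t\ell(t)^{(\alpha+\beta)p}$. The result of \cite{BGMP} requires $p$-convex spaces, $\alpha,\beta\ge0$ and $\alpha+\beta\ge1/p$, with strict inequality if $\beta=0$. Below, $L^q(\log L)^\theta$ stands for $L^{q,\ell^{\theta/q}}$, and $\exp L^{1/\beta}$ stands for $L^{\infty,\ell^{-\beta}}$, which is $L^\infty$ if $\beta=0$.

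\begin{theorem}
Let $p\in(0,\infty)$, $\alpha\in\mathbb R$ and $\beta\ge0$, and let $X,Y$ be arbitrary r.i.\ quasi-Banach function spaces. Every operator $T$ satisfying
\[
K\big(Tf,t;L^p(\log L)^{\alpha p},\exp L^{1/\beta}\big)\lesssim K(f,t;L^p,L^\infty),\quad f\in L^p(R,\mu),\ t\in(0,1),
\]
is bounded from $X(R,\mu)$ to $Y(S,\nu)$ if and only if
\[
\bigg\|\ell(t)^\beta\Big(\frac1{\varphi(t)}\int_{\varphi(t)/2}^{\varphi(t)}|f|^p\Big)^{1/p}\bigg\|_{Y(0,1)}\lesssim\|f\|_{X(0,1)}\quad\text{for all }f\in\M(0,1).
\]
If $X$ is $p$-monotone, this is equivalent to $\|\ell^\beta\cdot(f^*\circ\varphi)\|_Y\lesssim\|f\|_X$ for all $f$. If $X=L^q$ with $p\le q<\infty$, it is equivalent to $L^q(\log L)^{(\alpha+\beta)p-\beta q}\hookrightarrow Y$.
\end{theorem}

\begin{proof}
By Theorems~\ref{T:main} and~\ref{T:U}, it only remains to compute $Y_{L^q}$. As in the proof of Theorem~\ref{T:point}, we have $\widetilde g^{\,q}\le(Vg)^q\lesssim(\widetilde g^{\,q})^\sharp$. So Lemma~\ref{L:sup}, with $q$ in place of $p$, gives
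\[
\|Vg\|_{L^q}^q\approx\int_0^1\widetilde g^{\,q}=\frac1\kappa\int_0^1(g^*)^q\,b_1^p\,b_2^{q-p}=\frac1\kappa\int_0^1(g^*)^q\,\ell^{(\alpha+\beta)p-\beta q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGMP} S.~Baena-Miret, A.~Gogatishvili, Z.~Mihula and L.~Pick, \emph{Reduction principle for Gaussian $K$-inequality}, J. Math. Anal. Appl. \textbf{516} (2022), 126522. Theorem numbers refer to arXiv:2109.03059.

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{CSZ} L.~Cadilhac, F.~Sukochev and D.~Zanin, \emph{Lorentz--Shimogaki--Arazy--Cwikel theorem revisited}, arXiv:2009.02145.

\bibitem{Ca} A.-P.~Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.

\bibitem{CP} A.~Cianchi and L.~Pick, \emph{Optimal Gaussian Sobolev embeddings}, J. Funct. Anal. \textbf{256} (2009), 3588--3642.

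\bibitem{EMMP} D.~E.~Edmunds, Z.~Mihula, V.~Musil and L.~Pick, \emph{Boundedness of classical operators on rearrangement-invariant spaces}, J. Funct. Anal. \textbf{278} (2020), 108341.

\bibitem{GP} A.~Gogatishvili and L.~Pick, \emph{Calder\'on-type theorems for operators of nonstandard endpoint behavior}, Indiana Univ. Math. J. \textbf{58} (2009), 1831--1851.

\bibitem{Gr} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Ho} T.~Holmstedt, \emph{Interpolation of quasi-normed spaces}, Math. Scand. \textbf{26} (1970), 177--199.

\bibitem{Ka} N.~J.~Kalton, \emph{Linear operators on $L_p$ for $0<p<1$}, Trans. Amer. Math. Soc. \textbf{259} (1980), 319--355.

\bibitem{KP} R.~Kerman and L.~Pick, \emph{Optimal Sobolev imbeddings}, Forum Math. \textbf{18} (2006), 535--570.

\bibitem{Ku} D.~Kub\'i\v cek, \emph{Nonstandard Calder\'on-type theorems}, arXiv:2512.06826.

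\bibitem{LS} G.~G.~Lorentz and T.~Shimogaki, \emph{Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. \textbf{159} (1971), 207--221.

\bibitem{Ma} L.~Mal\'y, \emph{Calder\'on-type theorems for operators with non-standard endpoint behavior on Lorentz spaces}, Math. Nachr. \textbf{285} (2012), 1450--1465.

\bibitem{Me} A.~A.~Mekler, \emph{Conditional expectations and interpolation of linear operators on ordered ideals between $L^1(0,1)$ and $L^\infty(0,1)$}, arXiv:1803.09796.

\bibitem{MPS} Z.~Mihula, L.~Pick and D.~Spector, \emph{Potential trace inequalities via a Calder\'on-type theorem}, arXiv:2407.03986.

\bibitem{Sp} G.~Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. \textbf{62} (1978), 229--271.

\end{thebibliography}

\end{document}
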